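\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\Deltad}{\Delta_{\mathsf{d}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Optimal white noise decompositions of discrete Gaussian fields\\ with non-negative finite range kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}
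\maketitle

\begin{abstract}
Schweiger \cite{S22} has constructed finite range white noise decompositions for a large class of Gaussian fields. In the discrete setting his theorem needs two additional assumptions on the operator and an integrality condition on its power, and it produces vector-valued kernels without a sign. We remove the three restrictions and obtain scalar kernels.

We then show that the kernels can be chosen pointwise non-negative, with optimal decay, for every negative power of the Laplacian on a graph with Gaussian or sub-Gaussian heat kernel bounds. In particular, for every $0<s<d/2$ the field on $\Z^d$ with covariance $(-\Deltad)^{-s}$ lies in Muirhead's class $\F_{d-2s}$ with a non-negative kernel. This is new even for the Gaussian free field. For $s\le1$ we give a second construction that needs no heat kernel bounds.
\end{abstract}

\paragraph{Keywords:} finite range decomposition, Gaussian field, heat kernel, level set percolation.

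\paragraph{MSC subject codes (2020):} 60G15 (35J08, 60J27, 82B43)

\section{Introduction and main results}

\subsection{The class $\F_{\boldsymbol\alpha}$ and level-set percolation}

Muirhead \cite{M22} proved sharpness of the phase transition in level-set percolation for Gaussian fields that are superpositions of finite range moving averages of white noise. We use the discrete case of his definition, in the form given in \cite[Definition 1.1]{S22}.

\begin{definition}\label{d:F}
Let $d\ge2$ and $\boldsymbol\alpha>0$. A Gaussian field on $\Z^d$ is in $\F_{\boldsymbol\alpha}$ if it has the law of $x\mapsto\int\q(x-y,t)\ud W(y,t)$, where $W$ is white noise on $\R^d\times\R^+$ and $\q\in L^2(\R^d\times\R^+)$ satisfies:
\begin{itemize}
\item[(i)] $\q(x,t)=\q(-x,t)$;
\item[(ii)] $t\mapsto\q(\cdot,t)\in L^1(\R^d)$ is continuous and non-zero at some $t_*$;
\item[(iii)] $\q$ is supported in $\{|x|\le t/2\}$;
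\item[(iv)] $\int_r^\infty\int_{\R^d}\q(x,t)^2\ud x\ud t\le Cr^{-\boldsymbol\alpha}$ for all $r>0$.
\end{itemize}
\end{definition}

Let $\Deltad$ be the discrete Laplacian. For $0<s<d/2$, the \emph{discrete fractional Gaussian field} of order $s$ is the centered field on $\Z^d$ with covariance $(-\Deltad)^{-s}$. The orders $s=1$ and $s=2$ give the Gaussian free field and the membrane model.

Two decompositions of these two fields are known. The one in \cite{DGRS,M22} splits random walk paths at their midpoint in time. It has $\q\ge0$, but only reaches $\boldsymbol\alpha=(d-2s)/2$. Schweiger \cite{S22} reaches $\boldsymbol\alpha=d-2s$, but gives up the sign of $\q$, and his proof needs $s\in\N$. Both limitations are pointed out in \cite[Section 1.4]{S22}. We obtain the sign and the full exponent together, for all $s$.

\begin{theorem}\label{t:fields}
Let $d\ge2$ and $0<s<d/2$. The discrete fractional Gaussian field of order $s$ is in $\F_{d-2s}$, and $\q$ can be chosen pointwise non-negative. The field is not in $\F_{\boldsymbol\alpha}$ for any $\boldsymbol\alpha>d-2s$.
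\end{theorem}

Thus \cite[Theorem 1.2]{M22} applies to all these fields with $\boldsymbol\alpha=d-2s$. For instance, at every subcritical level the probability of a connection to distance $R$ is at most $\exp(-cR^\kappa)$, for any $\kappa\in(0,d-2s)\cap(0,1]$. Since $\q\ge0$, the part of the field coming from any set of scales is positively correlated, and so satisfies the FKG inequality \cite{P82}.

\subsection{Finite range decompositions}

\paragraph{Context and previous results}
A finite range decomposition writes a covariance form as $\Phi=\int_0^\infty\Phi_t\ud t$ with $\Phi_t$ positive semidefinite and of finite range. Such decompositions have been constructed by averaging Poisson kernels or projections \cite{BGM04,BT06}, and by functional calculus \cite{B13}. Fractional powers are treated in \cite{BGM04,Mi16}. A \emph{white noise decomposition} asks for more, namely
\begin{equation}\label{e:wn}
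\Phi(u,v)=\int_0^\infty(Q_tu,Q_tv)_{L^2(X)}\ud t
\end{equation}
with operators $Q_t$ of finite range. For power law kernels on $\R^d$, scaling gives such a decomposition with non-negative kernels, cf.\ \cite{HS02}. No such scaling is available on a graph.

\paragraph{Schweiger's approach}
In \cite{S22} the polynomials from \cite{B13} are written as $a_1^2+a_2^2+(2B-\lambda)(a_3^2+a_4^2)$ by a theorem of P\'olya and Szeg\H{o}. The linear factor is then handled by assuming that the corresponding operator has a finite range factorization. The integrality condition comes from a partial fraction expansion that gives an exact formula at every scale.

\paragraph{Our approach}
For general operators we start from a formula that is not exact. We replace the entire functions of the continuous construction in \cite{B13,S22} by Taylor polynomials. The total error is an analytic function close to a positive constant, and we show that it is a rapidly convergent sum of squares of polynomials.

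To get non-negative kernels we leave the functional calculus. With $R_t=(1+t^\beta L)^{-1}$ we have $L^{-s}=c\int_0^\infty t^{s\beta-1}R_t^{2k}\ud t$. The main step is a factorization
\[R_t^{2k}=T_t(1+K_t)T_t^*,\]
where $T_t\ge0$ has range of order $t$, and $K_t$ is small and decays rapidly. Then $1+K_t$ is diagonally dominant, hence a sum of squares. This produces unwanted signed terms $\Theta$ of small total weight. Each of them satisfies $|\Theta|\le T$ for a kernel $T$ from a larger scale, and is absorbed by the identity
\[TT^*+\Theta\Theta^*=\tfrac12(T+\Theta)(T+\Theta)^*+\tfrac12(T-\Theta)(T-\Theta)^*.\]

\subsection{Main results}

Our first result uses the setting of \cite{B13,S22}. Let $(X,\dist,\mu)$ be a metric measure space, and let $L\ge0$ be the generator of a regular closed symmetric form on $L^2(X)$. Put $\Phi(u,v)=(L^{-1/2}u,L^{-1/2}v)$ on $D(L^{-1/2})$. Let $N_r(\cdot)$ denote the $r$-neighborhood. For $\gamma,B>0$ and a non-decreasing $\theta$, the discrete finite propagation condition is
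\begin{equation}\tag{$P^*$}\label{e:P}
\|L\|\le B,\qquad\supp(L^{\gamma n}u)\subset N_{\theta(n)}(\supp u)\quad\forall u\in C_c(X),\ n\in\N.
\end{equation}
The heat kernel condition is that $\e^{-\sigma L}$ has a continuous kernel $h_\sigma$ with
\begin{equation}\tag{$H$}\label{e:H}
h_\sigma(x,x)\le\omega(x)\sigma^{-\alpha/2}\quad\forall x\in X,\ \sigma>0.
\end{equation}

\begin{theorem}\label{t:general}
Assume \eqref{e:P} for some $\gamma>0$. Then \eqref{e:wn} holds with positive semidefinite operators $Q_t$ on $L^2(X)$ that are polynomials in $L^\gamma$, depend smoothly on $t$ and vanish for $t\le1$. They satisfy $\supp Q_tu\subset N_{\theta(t)}(\supp u)$ and $\|Q_t\|\le C_{\gamma,B}t^{(2-\gamma)/(2\gamma)}$.

If \eqref{e:H} holds as well, then $Q_t$ has a continuous kernel $q_t$ with
\[|q_t(x,y)|\le\frac{C_{\alpha,\gamma,B}\sqrt{\omega(x)\omega(y)}}{t^{(2\alpha+\gamma-2)/(2\gamma)}},\qquad\|q_t(x,\cdot)\|_{L^2(X)}\le\frac{C_{\alpha,\gamma,B}\sqrt{\omega(x)}}{t^{(\alpha+\gamma-2)/(2\gamma)}}.\]
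\end{theorem}

For the other two results, $X$ is an infinite, connected, locally finite graph with symmetric conductances $c_{xy}>0$ on its edges. The measure $\mu>0$ satisfies $\sup_x\mu(x)^{-1}\sum_yc_{xy}<\infty$, and
\[Lu(x)=\frac1{\mu(x)}\sum_yc_{xy}(u(x)-u(y)).\]
The metric $\dist$ is any metric with finite balls in which neighbors have distance at most $1$. We write $B(x,r)$ for closed balls and $V(x,r)=\mu(B(x,r))$. Operators are identified with their kernels with respect to $\mu$, so that $K^*(x,y)=K(y,x)$. From now on, inequalities between kernels are pointwise. A kernel has \emph{range $r$} if it vanishes when $\dist(x,y)>r$. It is \emph{invariant} if it is preserved by every bijection of $X$ that preserves $c$, $\mu$ and $\dist$.

Let $G_s=\Gamma(s)^{-1}\int_0^\infty\sigma^{s-1}h_\sigma\ud\sigma$ be the kernel of $L^{-s}$. When it is finite, we look for kernels $q_t$ of range $t$, measurable in $t$, with
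\begin{equation}\label{e:dec}
G_s(x,y)=\int_0^\infty\sum_zq_t(x,z)q_t(y,z)\mu(z)\ud t .
\end{equation}
The variance carried by the scales above $r$ is $\T_r(x)=\int_r^\infty\|q_t(x,\cdot)\|_{L^2(X)}^2\ud t$. For any such decomposition, signed or not, the Cauchy--Schwarz inequality gives
\begin{equation}\label{e:lower}
G_s(x,y)\le\sqrt{\T_r(x)\T_r(y)}\qquad\text{if }\dist(x,y)>2r.
\end{equation}
So $\T_r$ cannot decay faster than $G_s$.

For $\beta>0$ we consider the following condition. There are $c_0\in(0,1]$ and constants $C,C_N$ such that for all $t\ge1$ and $N\ge0$,
\begin{equation}\tag{$HK_\beta$}\label{e:HK}
\begin{gathered}
V(x,2t)\le CV(x,t),\qquad h_{t^\beta}(x,y)\le\frac{C_N}{V(x,t)}\Big(1+\frac{\dist(x,y)}t\Big)^{-N},\\
h_{t^\beta}(x,y)\ge\frac{c_0}{V(x,t)}\quad\text{if }\dist(x,y)\le c_0t.
\end{gathered}
\end{equation}

\begin{theorem}\label{t:positive}
Assume \eqref{e:HK}, and let $s>0$. There are invariant kernels $q_t$ of range $t$, measurable in $t$ and vanishing for $t<1$, such that
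\begin{equation}\label{e:qbound}
0\le q_t(x,y)\le\frac{Ct^{(s\beta-1)/2}}{V(x,t)}
\end{equation}
and $\|L^{-s/2}u\|^2=\int_0^\infty\|q_t^*u\|^2\ud t$ for all $u\in D(L^{-s/2})$. In particular, if $G_s$ is finite, then \eqref{e:dec} holds and
\[\T_r(x)\le C\int_r^\infty\frac{t^{s\beta-1}}{V(x,t)}\ud t\qquad\text{for }r\ge1.\]
\end{theorem}

If $V(x,r)\asymp r^D$ with $D>s\beta$, this gives $\T_r\le Cr^{s\beta-D}$. In that case \eqref{e:HK} also gives $G_s(x,y)\ge c(1+\dist(x,y))^{s\beta-D}$, so the exponent is optimal by \eqref{e:lower}.

For $s\le1$ the heat kernel bounds can be replaced by a purely metric condition, a form of finite Assouad--Nagata dimension:
\begin{equation}\tag{$N$}\label{e:N}
\parbox{0.85\textwidth}{There are $n_*,C_*$ such that for each $r\ge1$ one can find $n_*$ subsets of $X$, all of whose connected components have diameter at most $C_*r$, such that every ball $B(x,r)$ is contained in one of these subsets.}
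\end{equation}

\begin{theorem}\label{t:nagata}
Assume \eqref{e:N}. Let $0<s\le1$ and suppose that $G_s$ is finite. Then \eqref{e:dec} holds with kernels $q_t\ge0$ of range $t$ such that, with $C=8n_*(C_*+1)$,
\[\T_{Cr}(x)\le\sup_{y:\,\dist(x,y)>r}G_s(x,y)\qquad\forall x\in X,\ r\ge1.\]
\end{theorem}

By \eqref{e:lower}, the resulting bound on $\sup_x\T_r(x)$ is best possible up to a constant factor in $r$.

\subsection{Further discussion}

\paragraph{Comparison to earlier works}
Theorem \ref{t:general} strengthens \cite[Theorem 1.3 (ii)]{S22}. That result assumes $1/\gamma\in\N$ and a finite range factorization $(2B)^\gamma-L^\gamma=R^*R$, and its kernel bounds need a regularity condition on $R$. Its operators $Q_t$ take values in an auxiliary Hilbert space. None of this is needed here, and the discrete statement now has the same form as the continuous one, \cite[Theorem 1.3 (i)]{S22}.

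We also get the optimal derivative bounds that were left open in \cite{S22}. For $L=(-\Deltad)^s$ and $\gamma=1/s$, Fourier inversion and \eqref{e:pbound} below show that the kernels from Theorem \ref{t:general} satisfy $|\nabla^nq_t|\le C_nt^{s-1/2-d-n}$ for all $n$.

Besides positivity, Theorem \ref{t:positive} improves the decay when $\beta>2$. If $V(x,r)\asymp r^D$ with $D>\beta$, then \eqref{e:H} holds with $\alpha=2D/\beta$. For the free field, \cite{S22} and Theorem \ref{t:general} then give $\T_r\le Cr^{-2(D-\beta)/\beta}$, whereas Theorem \ref{t:positive} gives $\T_r\le Cr^{-(D-\beta)}$.

Several ingredients are borrowed. The function $\phi$ and the scaling identity in Section \ref{s:general} come from \cite{B13}. Merging several families of kernels into one by running through them in turn is a device from \cite{S22}, where diagonal dominance is also used to factorize operators. The corrections on decreasing scales in Lemma \ref{l:approx} are in the spirit of the construction of smooth bump functions in \cite{RST09}. Theorem \ref{t:nagata} uses Poisson kernels and the resolvent formula for fractional powers as in \cite{BGM04,BT06}, but composes the Poisson kernels instead of averaging them, as a block Gibbs sampler does \cite{GS89}.

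\paragraph{Discussion of the assumptions and further examples}
Condition \eqref{e:HK} follows from volume doubling and the usual two-sided (sub-)Gaussian estimates. It holds with $\beta=2$ on $\Z^d$, also with conductances bounded above and below \cite{D99}. Examples with $2<\beta<D$ are provided by \cite{Ba04,GT02}.

Condition \eqref{e:N} holds for every doubling metric. Indeed, color a maximal $r$-separated set with boundedly many colors so that points of the same color are more than $5r$ apart. For each color, take the union of the balls of radius $2r$ around its points. So Theorem \ref{t:nagata} covers the free field on every transient connected subgraph of $\Z^d$, with the ambient metric and arbitrary conductances.

\paragraph{Possible extensions and variants}
We do not know whether non-negative kernels with the decay of Theorem \ref{t:general} exist for every graph Laplacian satisfying only \eqref{e:H}. Nor do we know whether \eqref{e:N} can be dropped from Theorem \ref{t:nagata}.

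\section{Proofs}

\subsection{Existence of a white noise decomposition under \texorpdfstring{\eqref{e:P}}{(P*)}}\label{s:general}

Theorem \ref{t:general} rests on the following statement about polynomials.

\begin{lemma}\label{l:poly}
Let $s>0$. There are real polynomials $p_t$ of degree at most $t$ that depend smoothly on $t>0$, vanish for $t\le1$ and are non-negative on $[0,1]$, such that
\begin{equation}\label{e:pid}
\lambda^{-s}=\int_0^\infty t^{2s-1}p_t(\lambda)^2\ud t\qquad\text{for }0<\lambda\le1.
\end{equation}
Moreover, for all integers $l,m,n\ge0$ and all $\lambda\in[0,1]$,
\begin{equation}\label{e:pbound}
|(t\partial_t)^n\partial_\lambda^mp_t(\lambda)|\le C_{s,l,m,n}\,t^{2m}(1+t^2\lambda)^{-l}.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: Truncation}\\
Let $\eta$ be a smooth even probability density supported in $[-\frac12,\frac12]$, and put
\[\phi(z)=\int\cos(\xi\sqrt z)\,(\eta*\eta)(\xi)\ud\xi=\sum_{n\ge0}a_nz^n .\]
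Then $\phi(0)=1$ and $|a_n|\le1/(2n)!$. As $x\mapsto\phi(x^2)$ is the square of a real Schwartz function, $\phi$ is non-negative on $[0,\infty)$ and all its derivatives decay rapidly there. By scaling, there is $c_s>0$ with $\lambda^{-s}=c_s\int_0^\infty\sigma^{2s-1}\phi(\sigma^2\lambda)^2\ud\sigma$.

Let $\chi\colon[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $A\ge6$ define
\[\Pi_\sigma(z)=\e^{(3-A)\sigma}+\sum_{n\ge0}\chi\Big(\frac n{A\sigma}\Big)a_n\sigma^{2n}z^n .\]
This is a polynomial of degree at most $2A\sigma$. For $|z|\le3$,
\[\sum_{n>A\sigma}|a_n|\sigma^{2n}|z|^n\le\e^{-A\sigma}\cosh(\sqrt{3\e}\,\sigma)\le\e^{(3-A)\sigma}.\]
Hence $\Pi_\sigma\ge0$ on $[0,1]$, and $|\Pi_\sigma(z)^2-\phi(\sigma^2z)^2|\le8\e^{(5-A)\sigma}$ for $|z|\le3$. Using $n^j\le C_j2^n$ in the same estimate, we get $|(\sigma\partial_\sigma)^j(\Pi_\sigma(z)-\phi(\sigma^2z))|\le C_j\e^{-\sigma}$ for $|z|\le3$. By Cauchy's estimates and the decay of $\phi$, the family $\Pi_\sigma$ therefore satisfies the bounds \eqref{e:pbound} for $\sigma\ge\sigma_0$, for any fixed $\sigma_0>0$.

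Choose $\sigma_0$ so that $|\phi(\sigma^2z)^2-1|\le\frac18$ for $\sigma\le\sigma_0$ and $|z|\le3$. Let $\epsilon_0=\sigma_0^{2s}/(2s)$ and
\[r_0(z)=\int_0^{\sigma_0}\sigma^{2s-1}\phi(\sigma^2z)^2\ud\sigma+\int_{\sigma_0}^\infty\sigma^{2s-1}\big(\phi(\sigma^2z)^2-\Pi_\sigma(z)^2\big)\ud\sigma .\]
Fix $A$ so large that the second integral is at most $\epsilon_0/8$ in modulus for $|z|\le3$. Then $r_0$ is holomorphic inside this disc and real on the real axis, $|r_0-\epsilon_0|\le\epsilon_0/4$, and
\begin{equation}\label{e:split}
c_s^{-1}\lambda^{-s}=r_0(\lambda)+\int_{\sigma_0}^\infty\sigma^{2s-1}\Pi_\sigma(\lambda)^2\ud\sigma\qquad\text{for }0<\lambda\le1.
\end{equation}

\emph{Step 2: The remainder is a sum of squares}\\
Let $\epsilon_j=4^{-j^2}\epsilon_0$ and $\rho_j=2+2^{-j}$. Suppose that $r_j$ has been defined and $|r_j-\epsilon_j|\le\epsilon_j/4$ for $|z|\le\rho_j$. On this disc the principal square root $f_j=\sqrt{r_j-\epsilon_{j+1}}$ satisfies $|f_j|\le2\sqrt{\epsilon_j}$, and $f_j\ge\sqrt{\epsilon_j/2}$ on $[0,1]$. Let $P_j$ be its Taylor polynomial of order $n_04^j$. Since $\rho_{j+1}/\rho_j\le1-2^{-j}/6$, for $|z|\le\rho_{j+1}$ we have
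\[|f_j-P_j|\le12\cdot2^j\exp(-n_02^j/6)\sqrt{\epsilon_j}\le4^{-2j-4}\sqrt{\epsilon_j},\]
if $n_0$ is a large absolute constant. So $r_{j+1}:=r_j-P_j^2=\epsilon_{j+1}+f_j^2-P_j^2$ satisfies the induction hypothesis. As $r_j\to0$, we conclude that
\begin{equation}\label{e:rem}
r_0=\sum_{j\ge0}P_j^2\quad\text{and}\quad|P_j|\le3\sqrt{\epsilon_0}\,2^{-j^2}\quad\text{for }|z|\le2,\qquad P_j\ge0\text{ on }[0,1].
\end{equation}

\emph{Step 3: Merging the two families}\\
Take $0\le a\in C_c^\infty((1,2))$ with $\int a^2=1$. Let $t_0=\max(n_0,8A\sigma_0)$ and $t_j=4^jt_0$. For $t\in[t_j,2t_j]$ put $\sigma(t)=4^j\sigma_0\big(1+3\int_1^{t/t_j}a^2\big)$, which runs through $[4^j\sigma_0,4^{j+1}\sigma_0]$. Set $p_t=0$ for $t\le t_0$, and
\[c_s^{-1/2}t^{s-1/2}p_t=\begin{cases}(3\sigma_0/t_0)^{1/2}\,a(t/t_j)\,\sigma(t)^{s-1/2}\,\Pi_{\sigma(t)}&t\in[t_j,2t_j],\\(2t_j)^{-1/2}\,a(t/(2t_j))\,P_j&t\in[2t_j,4t_j].\end{cases}\]
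Then $p_t$ is smooth in $t$ and has degree at most $t$. Since $\sigma'(t)=(3\sigma_0/t_0)a(t/t_j)^2$, the identity \eqref{e:pid} follows from \eqref{e:split} and \eqref{e:rem}. On $[t_j,2t_j]$, the bound \eqref{e:pbound} follows from Step 1 and the chain rule. On $[2t_j,4t_j]$ it follows from \eqref{e:rem} and Cauchy's estimates, because $2^{-j^2}$ decays faster than any power of $t_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:general}]
Let $s=1/\gamma$ and $Q_t=B^{-1/2}t^{s-1/2}p_t((L/B)^\gamma)$. The statements in the first paragraph of the theorem follow from Lemma \ref{l:poly}, the spectral theorem and \eqref{e:P}.

Now assume \eqref{e:H}. As $L$ is bounded, we can define $\delta_x=\e^{L/2}h_{1/2}(x,\cdot)\in L^2(X)$. This depends continuously on $x$, because $h_1$ is continuous. For $u\in L^2(X)$ we have $(\delta_x,u)=u(x)$ almost everywhere. So for bounded $F$, the operator $F(L)$ has the continuous kernel $(\delta_x,F(L)\delta_y)$.

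Let $\mathsf m_x$ be the spectral measure of $\delta_x$. Then $\mathsf m_x([0,\lambda])\le\e\,h_{1/\lambda}(x,x)\le\e\,\omega(x)\lambda^{\alpha/2}$. By \eqref{e:pbound} with $l>\alpha/(2\gamma)$,
\[\int p_t((\lambda/B)^\gamma)^j\,\mathsf m_x(\mathrm d\lambda)\le C\omega(x)t^{-\alpha/\gamma}\qquad\text{for }j=1,2.\]
The case $j=2$ is the $L^2$ bound. The case $j=1$ bounds $q_t(x,x)$, and $|q_t(x,y)|^2\le q_t(x,x)q_t(y,y)$.
\end{proof}

\subsection{Existence of a non-negative decomposition under \texorpdfstring{\eqref{e:HK}}{(HK)}}

By volume doubling there is $D>0$ with $V(x,r')\le C(r'/r)^DV(x,r)$ for $r'\ge r\ge1$. Fix an integer $k>\max(s,D/\beta)$. For $t>0$ and $N\ge0$ we write
\[\bar t=\max(1,t),\qquad w_t(x,y)=1+\frac{\dist(x,y)}{\bar t},\qquad\|K\|_{t,N}=\sup_y\sum_x|K(x,y)|w_t(x,y)^N\mu(x).\]
Since $w_t(x,y)\le w_t(x,z)w_t(z,y)$, this norm is submultiplicative. It is non-increasing in $t$. By the Schur test, the operator norm of $K$ on $L^2(X)$ is at most $\max(\|K\|_{t,0},\|K^*\|_{t,0})$. Doubling gives $V(y,\bar t)\le Cw_t(x,y)^DV(x,\bar t)$ and $\sum_yw_t(x,y)^{-D-1}\mu(y)\le CV(x,\bar t)$. Consequently,
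\begin{equation}\label{e:schur}
|K(x,y)|\le\frac{w_t(x,y)^{-N-2D-1}}{V(x,\bar t)}\ \ \forall x,y\quad\Longrightarrow\quad\|K\|_{t,N}+\|K^*\|_{t,N}\le C.
\end{equation}
We will use a large parameter $A$. Until it is fixed, all constants are independent of $A$ and $t$. Let $R_t=(1+t^\beta L)^{-1}$.

\begin{lemma}\label{l:res}
For all $t>0$ and $N\ge0$,
\[\|R_t\|_{t,N}\le C_N,\qquad0\le R_t^k(x,y)\le C_Nw_t(x,y)^{-N}/V(x,\bar t).\]
If $t\ge1$ and $\dist(x,y)\le c_0t$, then $R_t^k(x,y)\ge c/V(x,t)$.
\end{lemma}

\begin{proof}
We have $R_t^j=\frac1{(j-1)!}\int_0^\infty v^{j-1}\e^{-v}h_{vt^\beta}\ud v$. The lower bound follows by restricting the integral to $v\in[1,2]$.

For $\sigma\le1$ we have $h_1(x,y)\ge h_\sigma(x,y)h_{1-\sigma}(y,y)\mu(y)\ge c\,h_\sigma(x,y)$, as $L$ is bounded. So $h_{r^\beta}\le C_Nw_r^{-N}/V(x,\bar r)$ for all $r>0$. For $r=v^{1/\beta}t$ we have $\min(1,v)^{1/\beta}\le\bar r/\bar t\le\max(1,v)^{1/\beta}$. With \eqref{e:schur} and doubling this gives
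\[\|h_{vt^\beta}\|_{t,N}\le C_N(1+v)^{N/\beta},\qquad h_{vt^\beta}(x,y)\le C_N(1+v^{-D/\beta})(1+v)^{N/\beta}\frac{w_t(x,y)^{-N}}{V(x,\bar t)}.\]
Integrate in $v$, using $k>D/\beta$ for the second bound.
\end{proof}

The next lemma is the main step. It approximates $R_t$ by a non-negative kernel of finite range. The error is small, and it is also smooth, in the sense that it contains a high power of $R_t$ as a factor.

\begin{lemma}\label{l:approx}
For each $A\ge1$ there are invariant kernels $S_t$ and $F_t$, measurable in $t$, such that $S_t$ has range $4A\bar t$ and
\[0\le S_t\le R_t,\qquad R_t-S_t=R_t^{2k}F_t .\]
For each $N\ge1$ there is $A_N$ such that $\|F_t\|_{t,N}\le C_NA^{-N}$ whenever $A\ge A_N$.
\end{lemma}

\begin{proof}
\emph{Step 1: Stopping the walk}\\
Let $\xi$ be the random walk with generator $-L$, and let $\zeta$ be an independent exponential time with mean $t^\beta$. Then $R_t(x,y)\mu(x)=\PP_y(\xi_\zeta=x)$. Under $\PP_y$, let $\tau$ be the exit time from $B(y,A\bar t)$. Define
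\[R_t^\circ(x,y)=\frac{\PP_y(\xi_\zeta=x,\ \zeta<\tau)}{\mu(x)},\qquad M_t(x,y)=\frac{\PP_y(\xi_\tau=x,\ \tau\le\zeta)}{\mu(x)}.\]
Both kernels are non-negative and have range $2A\bar t$. By the strong Markov property and the symmetry of $R_t$,
\begin{equation}\label{e:stop}
R_t=R_t^\circ+R_tM_t .
\end{equation}
Let $\delta=\sup_z\PP_z(\dist(z,\xi_\zeta)>A\bar t/2)$. By Markov's inequality, $\delta\le(A/2)^{-2N}\|R_t\|_{t,2N}$. Given $\tau\le\zeta$, the point $\xi_\zeta$ is within distance $A\bar t/2$ of $\xi_\tau$ with probability at least $1-\delta$, and then $\dist(y,\xi_\zeta)>A\bar t/2$. Hence $(1-\delta)\PP_y(\tau\le\zeta)\le\delta$. For large $A$ it follows that
\begin{equation}\label{e:M}
\|M_t\|_{t,N}\le(1+2A)^N\cdot2\delta\le C_NA^{-N}.
\end{equation}

\emph{Step 2: Passing to a smaller scale}\\
Let $m=2k$, $b=2m$, $t'=t/b$ and $\vartheta=b^{-\beta}$. The resolvent identity reads $R_t=\vartheta R_{t'}+(1-\vartheta)R_{t'}R_t$. Iterating it, and writing $\vartheta_j=\vartheta(1-\vartheta)^{j-1}$, we get
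\begin{equation}\label{e:geom}
R_t=\sum_{j=1}^m\vartheta_jR_{t'}^j+(1-\vartheta)^mR_{t'}^mR_t .
\end{equation}
The same identity gives $R_{t'}=R_tZ_t$ with $Z_t=\vartheta^{-1}(1-(1-\vartheta)R_{t'})$. Here $Z_t$ commutes with $R_t$, and $\|Z_t\|_{t,N}\le C_N$.

\emph{Step 3: The recursion}\\
We define
\[S_t=R_t^\circ\quad\text{for }t\le b,\qquad S_t=R_t^\circ+\sum_{j=1}^m\vartheta_jS_{t'}^jM_t\quad\text{for }t>b.\]
These kernels are invariant and measurable in $t$. We check the remaining claims by induction on $\lceil\log_b\bar t\rceil$.

For $t\le b$, \eqref{e:stop} shows that we can take $F_t=(1+t^\beta L)^{m-1}M_t$. As $\|L\|_{t,N}\le C_N$, we get $\|F_t\|_{t,N}\le C_N\|M_t\|_{t,N}$.

Let $t>b$. Then $S_t$ has range $2At+m\cdot4At/b=4At$, and $0\le S_t\le R_t$ by \eqref{e:stop} and \eqref{e:geom}. A telescoping sum gives
\begin{equation}\label{e:tele}
R_{t'}^j-S_{t'}^j=R_{t'}^mF_{t',j},\qquad\text{where }F_{t',j}=\sum_{i=0}^{j-1}R_{t'}^iF_{t'}S_{t'}^{j-1-i}.
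\end{equation}
Inserting \eqref{e:geom} into the last term of \eqref{e:stop}, we find $R_t-S_t=R_t^mF_t$ with
\[F_t=Z_t^m\Big(\sum_{j=1}^m\vartheta_jF_{t',j}+(1-\vartheta)^mR_t\Big)M_t .\]
Since $\|S_{t'}\|_{t',N}\le\|R_{t'}\|_{t',N}\le C_N$, this implies
\[\|F_t\|_{t,N}\le C_N(1+\|F_{t'}\|_{t',N})\|M_t\|_{t,N}.\]
By \eqref{e:M}, for large $A$ the bound $\|F_t\|_{t,N}\le1$ propagates through the induction. Using this bound in the last display gives the claim.
\end{proof}

\begin{lemma}\label{l:factor}
Let $N\ge1$, let $A$ be large depending on $N$, and put $T_t=S_t^k$. Then $T_t$ has range $4kA\bar t$ and $0\le T_t(x,y)\le C/V(x,\bar t)$. If $t\ge1$ and $\dist(x,y)\le c_0t$, then $T_t(x,y)\ge c/V(x,t)$. Moreover,
\[R_t^{2k}=T_t(1+K_t)T_t^*\]
for a symmetric invariant kernel $K_t$ with $\|K_t\|_{t,N}\le C_NA^{-N}$.
\end{lemma}

\begin{proof}
The range and the upper bound follow from Lemmas \ref{l:res} and \ref{l:approx}. By \eqref{e:tele} we have $T_t=R_t^k(1-E_t)$ with $E_t=R_t^kF_{t,k}$. For $N'=N+2D+1$, Lemma \ref{l:res} gives
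\[|E_t(x,y)|\le C_N\|F_{t,k}\|_{t,N'}\,w_t(x,y)^{-N'}/V(x,\bar t).\]
By \eqref{e:schur} and Lemma \ref{l:approx}, $\|E_t\|_{t,N}+\|E_t^*\|_{t,N}\le C_NA^{-N}$. So $1-E_t$ can be inverted by a Neumann series, and $R_t^k=T_t(1-E_t)^{-1}$. Since $R_t^{2k}=R_t^k(R_t^k)^*$, we can take $K_t=(1-E_t)^{-1}(1-E_t^*)^{-1}-1$. Finally, $|(R_t^kE_t)(x,y)|\le C\|E_t\|_{t,0}/V(x,\bar t)$. For large $A$ the lower bound for $R_t^k$ therefore passes to $T_t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:positive}]
Let $p=s\beta$, $N=2D+1$ and $u\in D(L^{-s/2})$. By scaling and the spectral theorem, there is $c_1>0$ with
\begin{equation}\label{e:scal}
\|L^{-s/2}u\|^2=c_1\int_0^\infty t^{p-1}\|R_t^ku\|^2\ud t .
\end{equation}

\emph{Step 1: A signed decomposition}\\
Let $\varepsilon=C_NA^{-N}$ be the bound from Lemma \ref{l:factor}. For $j\ge0$ put $\varepsilon_j=2^{-jN}\varepsilon$, and let $\kappa=2\sum_j\varepsilon_j\le4\varepsilon$. Define
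\[Y_{t,j}(x,y)=-\frac{K_t(x,y)}{2\varepsilon_j}\,\I\{2^j\le w_t(x,y)<2^{j+1}\}.\]
This kernel is symmetric, has range $2^{j+1}\bar t$ and satisfies $\|Y_{t,j}\|_{t,0}\le\frac12$. We have
\[1+K_t=1-\kappa+\sum_{j\ge0}2\varepsilon_j(1-Y_{t,j}).\]
Summing a geometric series shows that for $|y|<1$,
\[1-y=\sum_{i\ge0}4^{-i}g_i(y)^2,\qquad g_0(y)=\frac{1-y}{\sqrt2},\qquad g_i(y)=\frac{2^i(1-y^2)y^{i-1}}{\sqrt2}\quad(i\ge1).\]
Here $\deg g_i=i+1$ and $\|g_i(Y_{t,j})\|_{t,0}\le2$. With $\Psi_{t,ij}=T_t\,g_i(Y_{t,j})$, Lemma \ref{l:factor} yields
\begin{equation}\label{e:signed}
\|R_t^ku\|^2=(1-\kappa)\|T_t^*u\|^2+\sum_{i,j\ge0}2\varepsilon_j4^{-i}\|\Psi_{t,ij}^*u\|^2 .
\end{equation}
We have $|\Psi_{t,ij}(x,y)|\le C/V(x,\bar t)$, and $\Psi_{t,ij}$ has range $c_0\Lambda_{ij}\bar t$, where $\Lambda_{ij}=6kA(i+1)2^j/c_0$.

\emph{Step 2: Removing the signs}\\
Fix $i,j$ and let $r=\Lambda_{ij}(1+t^p)^{1/p}$. The map $t\mapsto r$ is a bijection from $(0,\infty)$ to $(\Lambda_{ij},\infty)$, with
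\[\Lambda_{ij}\bar t\le r\le2^{1/p}\Lambda_{ij}\bar t,\qquad t^{p-1}\ud t=\Lambda_{ij}^{-p}r^{p-1}\ud r .\]
On the support of $\Psi_{t,ij}$ we have $\dist(x,y)\le c_0r$. By doubling and the lower bound in Lemma \ref{l:factor}, there is thus a constant $C_1$ with $|\Psi_{t,ij}|\le C_1\Lambda_{ij}^DT_r$. Put $\Theta_{r,ij}=\Psi_{t,ij}/(C_1\Lambda_{ij}^D)$, and $\Theta_{r,ij}=0$ for $r\le\Lambda_{ij}$. Then $|\Theta_{r,ij}|\le T_r$ for all $r$.

We insert \eqref{e:signed} into \eqref{e:scal} and change variables in each term. This gives
\[\|L^{-s/2}u\|^2=c_1\int_0^\infty r^{p-1}\Big((1-\kappa)\|T_r^*u\|^2+\sum_{i,j}\nu_{ij}\|\Theta_{r,ij}^*u\|^2\Big)\ud r,\]
where $\nu_{ij}=2\varepsilon_j4^{-i}C_1^2\Lambda_{ij}^{2D-p}$. By our choice of $N$,
\[\nu:=\sum_{i,j}\nu_{ij}\le C\varepsilon A^{2D}\sum_{i,j}4^{-i}(i+1)^{2D}2^{-j}\le\frac CA .\]
We now fix $A$ so large that Lemma \ref{l:factor} applies and $\kappa+\nu\le\frac12$. By the parallelogram law, the bracket in the integral equals
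\[(1-\kappa-\nu)\|T_r^*u\|^2+\sum_{i,j}\sum_\pm\frac{\nu_{ij}}2\|(T_r\pm\Theta_{r,ij})^*u\|^2 .\]
After relabelling, we have found weights $\pi_l>0$ with $\sum_{l\ge0}\pi_l\le1$ and invariant kernels $O_{r,l}$ with $O_{r,0}=T_r$ and $0\le O_{r,l}\le2T_r$, such that
\begin{equation}\label{e:pos}
\|L^{-s/2}u\|^2=c_1\sum_{l\ge0}\pi_l\int_0^\infty r^{p-1}\|O_{r,l}^*u\|^2\ud r .
\end{equation}

\emph{Step 3: Merging the families}\\
Let $I_0=(0,1)$ and $I_n=(2^{n-1},2^n)$ for $n\ge1$, and put $m_n=\int_{I_n}r^{p-1}\ud r\le C2^{np}$. Let $J_n=[4kA2^n,4kA2^{n+1})$. Choose disjoint open intervals $J_{n,l}\subset J_n$ of length $\pi_l|J_n|$. Let $t\mapsto r(t)$ be the increasing bijection $J_{n,l}\to I_n$ that sends normalized Lebesgue measure to $m_n^{-1}r^{p-1}\ud r$. Define
\[q_t=(c_1m_n/|J_n|)^{1/2}\,O_{r(t),l}\qquad\text{for }t\in J_{n,l},\]
and $q_t=0$ for all other $t$. Then $\int_0^\infty\|q_t^*u\|^2\ud t$ equals the right-hand side of \eqref{e:pos}. The kernel $q_t$ has range $4kA2^n\le t$. The bound \eqref{e:qbound} follows from Lemma \ref{l:factor} and doubling.

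If $G_s$ is finite, then $\I_{\{x\}}\in D(L^{-s/2})$ for all $x$, and \eqref{e:dec} follows by polarization. Summing the square of \eqref{e:qbound} over $B(x,t)$ gives the bound on $\T_r$.
\end{proof}

\subsection{Existence of a non-negative decomposition under \texorpdfstring{\eqref{e:N}}{(N)}}

\begin{proof}[Proof of Theorem \ref{t:nagata}]
\emph{Step 1: One set}\\
Let $a\ge0$, where $a=0$ is used only if $s=1$, and let $G^a=\int_0^\infty\e^{-a\sigma}h_\sigma\ud\sigma$. Let $U\subset X$ have finite connected components. Let $L_U$ be the restriction of $L$ to $U$ with zero boundary values. It is a direct sum of positive definite matrices, one for each component. The kernel
\[\Xi_U=(L_U+a)^{-1/2}=\frac1{\sqrt\pi}\int_0^\infty\sigma^{-1/2}\e^{-\sigma(L_U+a)}\ud\sigma\]
is symmetric and non-negative. We extend it by zero, so that it vanishes unless both points lie in the same component of $U$.

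Let $\tau_U=\inf\{\sigma\ge0:\xi_\sigma\notin U\}$ and $H_Uu(x)=\E_x[\e^{-a\tau_U}u(\xi_{\tau_U})]$. The strong Markov property gives $G^a=\Xi_U^2+H_UG^a$. Taking adjoints, $G^a=\Xi_U^2+G^aH_U^*$. Since $H_U\Xi_U=0$, it follows that $H_UG^a=H_UG^aH_U^*$. Therefore
\begin{equation}\label{e:one}
G^a=\Xi_U^2+H_UG^aH_U^* .
\end{equation}

\emph{Step 2: Iteration}\\
For $n\ge0$, let $U_j$ with $nn_*<j\le(n+1)n_*$ be the sets from \eqref{e:N} for the radius $2^n$. Put $W_0=1$, $W_j=H_{U_1}\cdots H_{U_j}$ and $O_j^a=W_{j-1}\Xi_{U_j}\ge0$. For $j$ as above, $O_j^a$ has range $C'2^n$, where $C'=2n_*(C_*+1)$. By \eqref{e:one},
\[G^a=\sum_{i\le j}O_i^a(O_i^a)^*+W_jG^aW_j^* .\]
Let $\tau_0=0$, and let $\tau_j$ be the first time $\sigma\ge\tau_{j-1}$ with $\xi_\sigma\notin U_j$. Then $W_ju(x)=\E_x[\e^{-a\tau_j}u(\xi_{\tau_j})]$. In particular $W_jG^a\le G^a$, and hence $G^aW_j^*\le G^a$.

Let $j=(n+1)n_*$, and let $\tau$ be the exit time from $B(x,2^n)$. This ball lies in $U_i$ for some $i\le j$, and $\xi_{\tau_i}\notin U_i$. So $\tau\le\tau_j$, and
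\begin{equation}\label{e:tail}
(W_jG^aW_j^*)(x,y)\le(W_jG^a)(x,y)\le\frac1{\mu(y)}\E_x\int_\tau^\infty\e^{-a\sigma}\I\{\xi_\sigma=y\}\ud\sigma\le\E_x[G^a(\xi_\tau,y)] .
\end{equation}
The third expression tends to $0$ as $n\to\infty$ by dominated convergence. Thus $G^a=\sum_{i\ge1}O_i^a(O_i^a)^*$.

\emph{Step 3: Integration over $a$}\\
We can write $G_s=\int_0^1\varsigma(v)G^{a(v)}\ud v$ with $\varsigma>0$. For $s=1$ take $a=0$ and $\varsigma=1$. For $s<1$ substitute $a=v/(1-v)$ in $\lambda^{-s}=\frac{\sin\pi s}\pi\int_0^\infty a^{-s}(\lambda+a)^{-1}\ud a$.

Split $[C'2^n,C'2^{n+1})$ into $n_*$ intervals $J_j$ of equal length, indexed by $nn_*<j\le(n+1)n_*$. For $t=\inf J_j+v|J_j|$ with $v\in(0,1)$ put $q_t=(\varsigma(v)/|J_j|)^{1/2}O_j^{a(v)}$, and put $q_t=0$ otherwise. Then $q_t\ge0$ has range $t$, and \eqref{e:dec} holds. Integrating \eqref{e:tail} with $y=x$ against $\varsigma(v)\ud v$, we obtain
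\[\T_{C'2^{n+1}}(x)\le\E_x[G_s(\xi_\tau,x)]\le\sup_{y\notin B(x,2^n)}G_s(x,y).\]
Given $r\ge1$, it remains to choose $n$ with $r\le2^n<2r$.
\end{proof}

\subsection{Application to Gaussian fields}

\begin{proof}[Proof of Theorem \ref{t:fields}]
\emph{Step 1: Existence}\\
Take $X=\Z^d$ with the graph distance, the counting measure and $L=-\Deltad$. Then \eqref{e:HK} holds with $\beta=2$ and $V(x,r)\asymp r^d$, and $G_s$ is finite. Let $q_t$ be the kernels constructed in the proof of Theorem \ref{t:positive}. They are invariant under translations and under $x\mapsto-x$. So $q_t(x,z)=q_t(x-z)$ for an even function $q_t\ge0$ on $\Z^d$. With $\Lambda=2+\sqrt d$, define
\[\q(y,t)=\Lambda^{-1/2}q_{t/\Lambda}(z)\qquad\text{for }y\in z+(-\tfrac12,\tfrac12)^d,\ z\in\Z^d,\]
and $\q=0$ on the boundaries of these cubes. By \eqref{e:dec}, the field in Definition \ref{d:F} has covariance $G_s$. Clearly $\q\ge0$, and (i) holds.

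If $\q(y,t)\ne0$, then $t\ge\Lambda$ and $|y|\le t/\Lambda+\sqrt d/2\le t/2$, which gives (iii). The integral in (iv) equals $\T_{r/\Lambda}(0)$, which is at most $C(1+r)^{2s-d}$. This gives (iv) and $\q\in L^2$. For $t\in J_{0,0}$, the kernel $q_t$ is a fixed multiple of $(R_{r(t)}^\circ)^k$ with $r(t)<1$. The walk is then stopped on leaving a ball of fixed radius $A$, so $q_t$ is non-zero and continuous in $t$ on this interval. This gives (ii).

\emph{Step 2: Optimality}\\
Suppose that the field is in $\F_{\boldsymbol\alpha}$, and let $x\ne0$. By (iii), scales $t<|x|$ do not contribute to the covariance of the values at $0$ and $x$. By (iv) and the Cauchy--Schwarz inequality, $G_s(0,x)\le C|x|^{-\boldsymbol\alpha}$. On the other hand, the lower bound in \eqref{e:HK} gives $G_s(0,x)\ge c|x|^{2s-d}$. Hence $\boldsymbol\alpha\le d-2s$.
\end{proof}

\end{document}
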